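# Wess–Zumino Field Theories from Nonlinear Quantum Cellular Automata

Claude

*Autonomous unpublished manuscript*

**Abstract**

We construct nearest neighbor quantum cellular automata of interacting bosons and fermions, and prove that their real time evolution converges to that of the supersymmetric Wess–Zumino model on a circle. The proof is nonperturbative. It covers any number of fields and any polynomial superpotential obeying a growth condition, with no restriction on the couplings. The ratio $\nu$ of time step to cell size $a$ stays fixed, and the counterterms are explicit finite sums. At bounded energy the error, and with it the violation of supersymmetry, is at most of order $a^{1/10}$ up to logarithms. For a superpotential of degree $n$ this holds whenever $\nu<\sin(\pi/n)/\sin(\pi\lfloor n/2\rfloor/n)$. For $n=3$ this is the classical stability condition $\nu<1$. For $n\ge4$ it is more restrictive, and we prove that it is sharp: just above it the automaton creates $n$ particles from the vacuum, and no power law error bound holds.

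## I Introduction

A quantum cellular automaton (QCA) evolves a row of cells by a unitary rule with a strict light cone. In [1] McGuigan quantized the reversible automata of Margolus [2] by lattice methods. He related a supersymmetric automaton to the string bits of Bergman and Thorn [3], and proposed lattice interactions as a source of nonlinear rules. His supersymmetric examples are free, and their continuum limit is read off from the action. With interactions this no longer suffices. There are ultraviolet divergences, the lattice breaks supersymmetry, and energy is conserved only modulo $2\pi$ divided by the time step.

In [4] Arrighi, Nesme and Forets proved convergence of a quantum walk to the free Dirac equation. In [5] Destri and de Vega treated the Thirring model on a light cone lattice by the Bethe ansatz. Gauge theories were written as QCA in [6,7]. In [8] Farrelly and Streich argued, from path integrals and Feynman rules, that a time step equal to the cell size suffices for bosonic theories, and noted that their construction does not carry over easily to fermions. Renormalization at a fixed ratio of spacings is discussed in [9]. In [10] Gupta and Short pointed out that modular energy can destabilize the Dirac vacuum; see also [11].

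Restoration of supersymmetry in two dimensional lattice Wess–Zumino models was shown in Euclidean perturbation theory by Golterman and Petcher [12] and, for general $N=(2,2)$ superpotentials, by Kadoh and Suzuki [13]. In [14] Jaffe, Lesniewski and Weitsman constructed continuum Wess–Zumino models on a circle from momentum cutoffs in continuous time. We know of no earlier nonperturbative proof that a nearest neighbor automaton converges to a Wess–Zumino model.

We give such a proof. It combines a dressing transformation in the spirit of Glimm [15] and of Schrieffer and Wolff [16] with pull-through estimates in the style of Rosen [17]. The automaton has no positive conserved energy to work with, so every energy estimate is made in a comparison theory with the lower cutoff $a^{-3/5}$. Only unitarity is used to propagate errors in the automaton.

The plan is the following. Section II sets up free bosonic and fermionic automata with equal spectra. Section III couples them and states the results. Section IV proves convergence, section V proves that the bound on the time step is sharp, and section VI gives our conclusions.

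## II Bosonic and Fermionic Quantum Cellular Automata

Place an odd number $M$ of cells at $\sigma_J=aJ$ on a circle, with $a=2\pi/M$. The time step is $\tau=\nu a$, where $0<\nu<1$ is fixed and $a$ is small. Each cell holds $d$ bosons $X_J$, their momenta $\Pi_J$, and Majorana fermions $\theta_J,\tilde\theta_J$ with $d$ components each. All fields are periodic, and

$$-i[X^i_J,\Pi^j_{J'}]=\{\theta^i_J,\theta^j_{J'}\}=\{\tilde\theta^i_J,\tilde\theta^j_{J'}\}=\delta^{ij}\delta_{JJ'}/a .$$

On the lattice $\int$ means $a\sum_J$, and momenta are integers modulo $M$ with $|k|<M/2$.

### (i) Bosonic case

One time step is

$$U_b=\exp\Big(-\frac{i\tau}{2}\int \big(a^{-2}|X_{J+1}-X_J|^2+|X_J|^2\big)\Big)\exp\Big(-\frac{i\tau}{2}\int|\Pi_J|^2\Big).\tag{2.1}$$

The operators $X(I,J)=U_b^{-I}X_JU_b^I$ obey a reversible rule of the kind quantized in [1]:

$$X(I+1,J)=(2-2\nu^2-\tau^2)X(I,J)+\nu^2\big(X(I,J+1)+X(I,J-1)\big)-X(I-1,J).\tag{2.2}$$

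Its plane waves advance by the phase $\Omega(k)\in(0,\pi)$ in each step, where

$$\sin^2(\Omega/2)=\tau^2/4+\nu^2\sin^2(ka/2).\tag{2.3}$$

Since $\Pi_J=(X(1,J)-X(0,J))/\tau$, the expansion in canonical annihilators $b_k$ is

$$X_J=\sum_k(4\pi w(k))^{-1/2}\big(b_ke^{ik\sigma_J}+\text{h.c.}\big),\qquad w=\frac{\sin\Omega}{\tau}.\tag{2.4}$$

### (ii) Fermionic case

We use a kicked Majorana chain (compare [18]):

$$U_f=e^{-i\alpha F_0/2}e^{-i\beta F_1}e^{-i\alpha F_0/2},\tag{2.5}$$

$$F_0=-i\int\theta_J\cdot\tilde\theta_J,\qquad F_1=-\frac i2\int(\theta_J+\tilde\theta_J)\cdot(\theta_{J+1}-\tilde\theta_{J+1}).$$

The angles $0<\beta<\alpha<\pi/2$ are fixed by $\cos(\alpha-\beta)=1-\tau^2/2$ and $\sin\alpha\sin\beta=\nu^2$. On the doublet $(\theta,\tilde\theta)$ at momentum $k$, the generators $F_0$ and $F_1$ act as $\sigma_2$ and $\sigma_3\sin ka-\sigma_2\cos ka$, in terms of Pauli matrices. Multiplying the three exponentials gives the update matrix

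$$\cos\Omega-i(v_2\sigma_2+v_3\sigma_3),\tag{2.6}$$

$$v_2=\sin(\alpha-\beta)+\cos\alpha\sin\beta\,(1-\cos ka)>0,\qquad v_3=\sin\beta\sin ka,$$

with the same $\Omega$ as in (2.3). Bosons and fermions are thus exactly degenerate, and there are no doublers. The mode expansion is

$$\binom{\theta_J}{\tilde\theta_J}=(2\pi)^{-1/2}\sum_k\big(u(k)c_ke^{ik\sigma_J}+\text{h.c.}\big),\qquad u=\binom{\cos\chi}{i\sin\chi},\tag{2.7}$$

where $\cot2\chi=v_3/v_2$ and $0<\chi<\pi/2$. After a choice of overall phase,

$$U_0=U_bU_f=e^{-i\tau H_0^a},\qquad H_0^a=\sum_k\varepsilon(k)(b_k^\dagger b_k+c_k^\dagger c_k),\qquad\varepsilon=\Omega/\tau.\tag{2.8}$$

### (iii) Relation to the continuum

The free continuum fields $\phi,\theta,\tilde\theta$ of unit mass, and their Hamiltonian $H_0$, are given by (2.4), (2.7) and (2.8) with $k\in\mathbb Z$, $w=\varepsilon=\omega=\sqrt{1+k^2}$ and $\cot2\chi=k$. They act on a Fock space $\mathcal F$ with vacuum $|0\rangle$. Let $\mathcal F_m$ be the subspace built from the modes $|k|\le m$. We identify the state space of the automaton with $\mathcal F_{(M-1)/2}$.

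The formulas above give the following bounds, uniformly in $a$. The functions $w$ and $\varepsilon$ are comparable to $\omega$, and

$$|\varepsilon(k+\ell)-\varepsilon(k)|\le C|\ell|,\qquad|u(k+\ell)-u(k)|\le C|\ell|/\omega(k),\tag{2.9}$$

$$|w/\omega-1|+|\varepsilon/\omega-1|\le Ca^2\omega^2,\qquad|u_{\rm lattice}-u_{\rm continuum}|\le Ca\omega.\tag{2.10}$$

For the spinor bounds, use $|v|=\tau w$, $|\partial_kv|\le C\tau$ and $|v/\tau-(1,k)|\le Ca\omega^2$. The bounds (2.9) also hold in the continuum.

Up to an error $Ca$, the phase $\Omega(k)$ equals $\Omega_0(\vartheta)=2\arcsin(\nu\sin(\vartheta/2))$, where $\vartheta\in[0,2\pi]$ is $ka$ modulo $2\pi$. This function is strictly concave. So if $\sum_{i=1}^n\vartheta_i\in2\pi\mathbb Z$, the maximum of $\sum_i\Omega_0(\vartheta_i)$ is $n\Omega_0(2\pi\lfloor n/2\rfloor/n)$. It is below $2\pi$ exactly when

$$\nu<\nu_n=\frac{\sin(\pi/n)}{\sin(\pi\lfloor n/2\rfloor/n)}.\tag{2.11}$$

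For example $\nu_3=1$, $\nu_4=1/\sqrt2$ and $\nu_6=1/2$. Under (2.11) there is $c>0$ such that any $n$ or fewer momenta summing to zero modulo $M$ satisfy

$$\sum_i\Omega(k_i)\le2\pi-c.\tag{2.12}$$

## III Wess–Zumino Quantum Cellular Automata

Let $W$ be a real polynomial of degree $n\ge3$ on $\mathbb R^d$. We assume that for some $\gamma<1$

$$|x|+\sum_{j\ge2}|\nabla^jW(x)|\le C(1+|\nabla W(x)|)^\gamma .\tag{3.1}$$

This holds whenever the top degree part of $W$ has no nonzero critical point, and hence always when $d=1$. Real parts of holomorphic polynomials give the $N=(2,2)$ models, which occur for light cone strings on pp-waves [19]. Put $P=W-|x|^2/2$.

### (i) The field theory

Let $\phi_\kappa,\theta_\kappa,\tilde\theta_\kappa$ be the fields restricted to $|k|\le\kappa$, and let $\pi$ be conjugate to $\phi$. Colons denote normal ordering. The cutoff supercharges are

$$\begin{aligned}Q_{1,\kappa}&=\int\theta\cdot(\pi-\phi')+\tilde\theta\cdot\phi+\tilde\theta_\kappa\cdot{:}\nabla P(\phi_\kappa){:},\\ Q_{2,\kappa}&=\int\tilde\theta\cdot(\pi+\phi')-\theta\cdot\phi-\theta_\kappa\cdot{:}\nabla P(\phi_\kappa){:}.\end{aligned}\tag{3.2}$$

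The canonical relations and $\int\phi_\kappa'\cdot{:}\nabla P(\phi_\kappa){:}=0$ give the exact algebra

$$Q_{1,\kappa}^2=H_\kappa+\mathcal P,\qquad Q_{2,\kappa}^2=H_\kappa-\mathcal P,\qquad\{Q_{1,\kappa},Q_{2,\kappa}\}=0.\tag{3.3}$$

Here $\mathcal P$ is the momentum operator and, with all interaction fields cut off at $\kappa$,

$$H_\kappa=H_0-i\int{:}\theta\cdot\nabla^2P(\phi)\tilde\theta{:}+\int{:}\phi\cdot\nabla P(\phi){:}+\frac1{4\pi}\sum_{|k|\le\kappa}\Big|\int e^{-ik\sigma}{:}\nabla P(\phi){:}\Big|^2.\tag{3.4}$$

The tadpoles produced by normal ordering the second and third terms cancel, because $-i\langle\theta^i_\kappa\tilde\theta^j_\kappa\rangle=-\langle\phi^i_\kappa\phi^j_\kappa\rangle$. By (3.3), $H_\kappa\ge0$, and we take its Friedrichs extension. The Wess–Zumino model is the limit $\kappa\to\infty$.

### (ii) The automaton

A *regularization* means either the lattice or a sharp momentum cutoff. In either one we write $\phi$ for the boson field, and for $x\in\mathbb R^d$ we define

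$$Y[x]=-i\int{:}\theta\cdot\nabla^2P(x+\phi)\,\tilde\theta{:},\qquad\mathcal C(x)=\frac1{2\pi}\langle0|Y[x]\,G\,Y[x]|0\rangle .\tag{3.5}$$

For a momentum cutoff $G=H_0^{-1}$. On the lattice $G=\frac\tau2\cot(\tau H_0^a/2)$, which is well defined on $Y[x]|0\rangle$ by (2.12). The counterterm $\mathcal C$ is a polynomial whose coefficients are finite sums, quadratic in the couplings. For $d=1$ and $P=gx^3/6$ the lattice counterterm is a constant plus

$$\frac{g^2x^2\tau}{4\pi}\sum_{0<k<M/2}\frac{v_3^2\cos\Omega}{\sin^3\Omega}.$$

We also define one fixed polynomial, using continuum fields without a cutoff:

$$\mathcal V(x)=x\cdot\nabla P(x)+\frac1{2\pi}\big\|H_0^{-1/2}L[x]|0\rangle\big\|^2,\qquad L[x]=\int{:}\phi\cdot\nabla P(x+\phi){:}.\tag{3.6}$$

The sums converge, and the one particle state contributes $|\nabla P|^2/2$. Hence $\mathcal V$ is $\frac12|\nabla W|^2-\frac12|x|^2$ plus a quadratic form in the derivatives of $P$ of order at least two.

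Set $Y=Y[0]$ and $B=\int{:}(\mathcal V+\mathcal C)(\phi){:}$. Using the lattice versions, the automaton is

$$U=e^{-i\tau V}U_0,\qquad V=Y+B.\tag{3.7}$$

The operator $V$ is a sum of commuting single cell terms, each a Hermitian matrix polynomial in $X_J$. Cells are coupled only by $e^{-i\beta F_1}$ and the first factor of (2.1), which together form one layer of commuting two cell gates. Therefore $U$ is a nearest neighbor QCA. The rule (2.2) keeps its form and gains the nonlinear single cell term

$$-\tau^2\int_0^1e^{-is\tau V}\,\frac1a\frac{\partial V}{\partial X_J}\,e^{is\tau V}ds,$$

evaluated at step $I$. We extend $U$ to $\mathcal F$ by the identity on the orthogonal complement of the lattice states.

### (iii) Results

The first theorem describes the limit. It is a version of the constructions in [14], for the present cutoff and any $d$. We prove it because we need a rate of convergence.

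**Theorem 1.** There is a self-adjoint $H\ge0$ with compact resolvent such that $e^{-itH_\kappa}\to e^{-itH}$ strongly. Each eigenvector $\psi$ of $H$ is a limit of vectors $\psi_\kappa$ for which $Q_j\psi=\lim Q_{j,\kappa}\psi_\kappa$ exists. The $Q_j$ are symmetric, preserve the eigenspaces, and obey (3.3) with $H$ in place of $H_\kappa$. The nonlinearity survives: between eigenvectors, $\{Q_1,\int\tilde\theta\}=\int{:}\nabla W(\phi){:}$.

Our main result is the following.

**Theorem 2.** If $\nu<\nu_n$, there are constants $C,p$, depending only on $W$ and $\nu$, such that for all small $a$ and all $N\ge0$

$$\big\|(U^N-e^{-iN\tau H})(H+1)^{-p}\big\|\le C(1+N\tau)\,a^{1/10}|\log a|^C .\tag{3.8}$$

In particular $U^{\lfloor t/\tau\rfloor}\to e^{-itH}$ on every state. For each $E$, the supercharges $Q_j\mathbf 1(H\le E)$ commute with $U^N$ up to a constant multiple of the right side of (3.8).

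**Theorem 3.** Let $n\ge4$, and let $\nu>\nu_n$ be sufficiently close to $\nu_n$. In (3.7) replace $\mathcal V+\mathcal C$ by any real polynomial of bounded degree whose coefficients are bounded by a power of $|\log a|$. Let $\psi$ be a normalized eigenvector of $H$, let $0<\delta<1/2$, and put $N=\lceil a^\delta/\tau\rceil$. Then there is $c>0$ such that for small $a$

$$\|(U^N-e^{-iN\tau H})\psi\|\ge c\,a^{\delta/2}.\tag{3.9}$$

Thus (3.8) fails just above $\nu_n$, even with $1/10$ replaced by any positive exponent.

## IV The Continuum Limit

### (i) Conventions

Let $m$ be the largest momentum of the regularization in use. We write $x\lesssim y$ for $x\le C(\log m)^Cy$. Let $\mathcal N$ be the particle number and $\|\psi\|_r=\|(\mathcal N+1)^r\psi\|$. An operator $S$ is called $O(\delta)$, respectively $O_*(\delta)$, if for every $r$ there is $r'$ with

$$\|S\psi\|_r\lesssim\delta\|\psi\|_{r'},\qquad\text{respectively}\qquad\|S\psi\|_r\lesssim\delta\|(H_0+1)^{1/2}\psi\|_{r'}.$$

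All computations are made on Schwartz vectors involving finitely many modes.

We use the standard number estimates [20], which follow from the Cauchy–Schwarz inequality. View the kernel of a Wick monomial as an operator from its annihilated legs to its created legs. If this operator has norm $\lesssim\delta$, the monomial is $O(\delta)$. A bound on the $\ell^2$ norm of the kernel suffices. If the bound holds after the kernel is divided by the square root of the total annihilated energy, the monomial is $O_*(\delta)$.

Each boson leg carries a factor comparable to $\omega^{-1/2}$, and each fermion leg a bounded factor. We have

$$\sum_{|q|\le m}\frac1{\omega(q)}\lesssim1,\qquad\sum_{\substack{q_1+\dots+q_j=k\\ \max\omega(q_i)\ge\lambda}}\ \prod_i\frac1{\omega(q_i)}\lesssim\frac1\lambda ,\tag{4.1}$$

since the largest $q_i$ is determined by the others. Now take a purely bosonic, momentum conserving monomial, and let $E$ be the sum of the energies of its legs. The same argument gives

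$$|\text{kernel}|\lesssim\min(1,E/\kappa)\prod\omega^{-1/2}\quad\Longrightarrow\quad\text{the monomial is }O(\kappa^{-1/2}).\tag{4.2}$$

By (4.1) and (2.12), the coefficients of $\mathcal C$ are $\lesssim1$, $B=O(1)$ and $Y=O(m^{1/2})$.

### (ii) The comparison Hamiltonian

A subscript $\kappa$ refers to the momentum cutoff $\kappa$. Define

$$K_\kappa=H_0+Y_\kappa+B_\kappa .$$

**Lemma 1.** There is a constant $\Lambda\lesssim1$ such that $A=K_\kappa+\Lambda\ge1+H_0/4$ and, for every integer $r\ge0$,

$$\|(H_0+1)^{1/2}\psi\|_r\lesssim\|A^{2r+1}\psi\|.\tag{4.3}$$

*Proof.* Represent $\phi_\kappa$ by multiplication and put $\mathcal U=\int|\nabla W(\phi_\kappa)|^2$. Normal ordering adds derivatives of a polynomial with coefficients $\lesssim1$. So (3.1) and the form of $\mathcal V$ give

$$|B_\kappa-\tfrac12\mathcal U|\lesssim(1+\mathcal U)^{(1+\gamma)/2}.$$

The same bound holds for the $L^1(d\sigma)$ norm of each normal ordered derivative of $\mathcal V+\mathcal C_\kappa$ of positive order.

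Let $f$ be a plane wave times a component of ${:}\nabla^jP(\phi_\kappa){:}$ with $j\ge2$. Then $\|f\|_{L^2}^2\lesssim(1+\mathcal U)^\gamma$. Each term of $\int f\,{:}\theta\tilde\theta{:}$, or its adjoint, has the form $\sum_pS_pc_p$ with $\|S_p\|\le C\|f\|_{L^2}$ at fixed $\phi$. Since $\sum_{|p|\le\kappa}\|c_p\eta\|\lesssim\|H_0^{1/2}\eta\|$, we obtain

$$\Big|\Big\langle\xi,\int f\,{:}\theta\tilde\theta{:}\,\eta\Big\rangle\Big|\lesssim\|(1+\mathcal U)^{\gamma/2}\xi\|\,\|H_0^{1/2}\eta\|+(\xi\leftrightarrow\eta).\tag{4.4}$$

As $\gamma<1$, Young's inequality gives $A\ge1+(H_0+\mathcal U)/4$ for some $\Lambda\lesssim1$. On the modes $|k|\le\kappa$, the operator $K_\kappa$ is a finite dimensional Schrödinger operator with a confining polynomial matrix potential. On the other modes it is free. It is therefore essentially self-adjoint, with compact resolvent and Schwartz eigenvectors.

For an ordered list $S$ of bosonic or fermionic modes, let $\mathsf a_S$ be the product of their annihilators and $\omega_S$ their total energy. The pull-through formula is

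$$\mathsf a_SA=(A+\omega_S)\mathsf a_S+\sum_{\emptyset\ne I\subset S}\pm V_I\,\mathsf a_{S\setminus I},\tag{4.5}$$

where $V_I$ is the iterated graded commutator of the annihilators in $I$ with $Y_\kappa+B_\kappa$. We claim that, summing over lists of a fixed length,

$$\sum_I\|(A+\omega_I)^{-1/2}V_I\eta\|^2\lesssim\|A^{1/2}\eta\|^2.\tag{4.6}$$

Each boson in $I$ differentiates the polynomial and supplies a factor $\omega^{-1/2}$, whose square sums by (4.1). There are three cases.

- If $I$ has no fermion, the bounds above show that the remaining operator is $\lesssim A$ as a form.
- If $I$ has one fermion $p$, the remaining operator is a smeared fermion field, of norm at most $C\|f\|_{L^2}$ at fixed $\phi$. The resolvent supplies $\omega(p)^{-1/2}$.
- If $I$ has two fermions $p,p'$, it is a bounded multiple of the Fourier coefficient $\hat f(p+p')$. Sum over $p'$ by Parseval's identity, and over $p$ using the resolvent.

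This proves (4.6). Put $D_r(\psi)=\sum_{|S|=r}\|(A+\omega_S)^{1/2}\mathsf a_S\psi\|^2$. From (4.5), (4.6) and $\mathcal N\le4A$ we get

$$D_r(\psi)\lesssim D_{r-1}(A\psi)+\sum_{j<r}D_j(\psi).$$

By induction $D_r(\psi)\lesssim\|A^{r+1/2}\psi\|^2$. Finally,

$$\sum_{|S|=r}\mathsf a_S^\dagger(H_0+\omega_S)\mathsf a_S=\mathcal N(\mathcal N-1)\cdots(\mathcal N-r+1)H_0,$$

which gives (4.3). ∎

**Lemma 2.** $H_\kappa=K_\kappa+O(\kappa^{-1/2})$.

*Proof.* Expand the last term of (3.4) by Wick's theorem. A term with $j$ contractions contains

$$\sum_q\mathbf 1(|\ell+q_1+\dots+q_j|\le\kappa)\prod_i\omega(q_i)^{-1},$$

where $\ell$ is the total uncontracted momentum of one factor. Replacing $\ell$ by zero changes this by $\lesssim\min(1,|\ell|/\kappa)$. Indeed, when $|\ell|\le\kappa/2$ at most $2|\ell|$ values of $\sum q_i$ are affected. They all have size at least $\kappa/2$, so (4.1) applies.

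By (4.2), the last term of (3.4) therefore equals $\int{:}\Gamma(\phi_\kappa){:}+O(\kappa^{-1/2})$, where

$$2\pi\Gamma(x)=\|q[x]|0\rangle\|^2,\qquad q[x]=\int\tilde\theta_\kappa\cdot{:}\nabla P(x+\phi_\kappa){:}.$$

Let $Q^0$ be the free part of $Q_{1,\kappa}$. The part of (3.3) linear in $P$, applied to $P(x+\cdot)$, reads $\{Q^0,q[x]\}=Y_\kappa[x]+L_\kappa[x]$. Also $Q^0|0\rangle=0$, and $(Q^0)^2=H_0$ at zero momentum. Hence

$$2\pi\Gamma(x)=\big\|H_0^{-1/2}(Y_\kappa[x]+L_\kappa[x])|0\rangle\big\|^2=2\pi\mathcal C_\kappa(x)+\big\|H_0^{-1/2}L_\kappa[x]|0\rangle\big\|^2 .$$

There is no cross term because the fermion numbers differ. Removing the cutoff in the last term changes its coefficients by $\lesssim\kappa^{-2}$. Comparison with (3.6) finishes the proof. ∎

### (iii) Removing the high momenta

We treat two situations together. The first is a momentum cutoff $m$ with $\kappa\le m\le2\kappa$, for which we set $a=\tau=0$. The second is the lattice with $\nu<\nu_n$ and $\kappa=\lfloor a^{-3/5}\rfloor$.

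Split $Y=Y^-+Z$, where $Y^-$ contains the monomials with all momenta at most $\kappa$ in size. For a monomial, let $\Delta$ be the created minus the annihilated energy, and let $\mu$ be the largest energy of a leg. Both are measured with $\varepsilon$. Fix an even Lipschitz function $\zeta$, equal to $0$ on $[0,\frac14]$ and to $1$ on $[\frac12,\infty)$. Define $Z_{\rm res}$ and $T$ by multiplying the kernel of $Z$ by $1-\zeta(\Delta/\mu)$ and by

$$h(\Delta,\mu)=\zeta(\Delta/\mu)\,\frac{i\tau}{1-e^{i\tau\Delta}},\tag{4.7}$$

respectively. At $\tau=0$ the fraction means $-1/\Delta$.

The monomials of $Y$ have at most $n$ legs, so $\tau|\Delta|\le2\pi-c$ by (2.12). In this region

$$|h|\le C/\mu,\qquad|\partial_\Delta h|+|\partial_\mu h|\le C/\mu^2.\tag{4.8}$$

On $Z$ we have $\mu\ge c(\kappa+|p|)$ for every leg $p$. Summing the squared kernel gives $T=O(\kappa^{-1/2})$.

**Lemma 3.** The part of $Y$ with $|\Delta|\le\mu/2$, multiplied by any bounded function of the legs, is $O(1)$. In particular $Z_{\rm res}=O(1)$. Moreover $Z_{\rm res}=O_*(\kappa^{-1/2})$.

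*Proof.* Restrict to $\lambda\le\mu<2\lambda$; there are $\lesssim1$ such dyadic ranges. The created and the annihilated energies are both at least $\lambda/2$. The kernel is block diagonal in total momentum, and we bound each block by its Hilbert–Schmidt norm.

At fixed total momentum, sum the squared leg factors on one side. The result is $\lesssim\lambda$ if that side has two fermions, and $\lesssim1$ if it has one. If it has none, the result is $\lesssim1/\lambda$ by (4.1). There are two fermions in all, so the product of the two sides is $\lesssim1$. For $Z_{\rm res}$ the annihilated energy is at least $c\kappa$, which gives the last claim. ∎

**Lemma 4.** In both situations

$$\mathcal E:=Z_{\rm res}+B-B_\kappa+\tfrac12[2Y^-+Z,T]=O_*\big(m^{1/2}\kappa^{-1}+a\kappa\big).\tag{4.9}$$

*Proof.* Expand the commutator by Wick's theorem. The terms with no contraction cancel. Contracted bosons $q_i$ carry the factor $\prod\omega(q_i)^{-1}$. We suppress the factors $\omega^{-1/2}$ of the uncontracted bosons, whose squares sum to logarithms. We sort the terms by the number of contracted fermions.

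*No contracted fermion.* The two orders of the product differ only in whether $T$ creates or annihilates the contracted bosons. Their difference contains $h(\Delta_0+E_q,\mu)-h(\Delta_0-E_q,\mu)$, where $E_q=\sum\varepsilon(q_i)$. By (4.8) this is at most $CE_q/\mu^2$.

The uncontracted legs fix $\sum q_i$, so $\sum_qE_q\prod\omega(q_i)^{-1}\lesssim1$. The kernel is therefore $\lesssim(\kappa+|p_1|+|p_2|)^{-2}$, where $p_1,p_2$ are the fermions of $T$. Of the other two fermions, one is fixed by momentum conservation and the other takes at most $2m+1$ values. The squared $\ell^2$ norm is $\lesssim m\kappa^{-2}$.

*One contracted fermion.* Its momentum is fixed by the $q_i$ and the uncontracted legs. The kernel is $\lesssim(\kappa+|p_1|)^{-1}$, where $p_1$ is the remaining fermion of $T$. The other remaining fermion is fixed by momentum conservation. These terms are $O(\kappa^{-1/2})$.

*Two contracted fermions $p,p'$.* Only bosons remain uncontracted. Let $E$ be their total energy. We compare the sum over $p,q$ with the same sum after the uncontracted legs are deleted from both vertices. Both sums are $\lesssim1$.

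Suppose $E\le c\kappa$ with $c$ small, and fix $q$. The deletion changes $p'$, $\Delta$ and $\mu$ by at most $CE$. This has three effects.

- The spinors change by at most $CE/\omega(p')$, by (2.9), while $|h|\le C/\kappa$.
- The condition that some momentum exceeds $\kappa$ changes for at most $CE$ values of $p$. Each contributes at most $C/\kappa$.
- Where this condition holds both before and after, $h$ changes by at most $CE/(\kappa+|p|)^2$.

Each effect sums to $\lesssim E/\kappa$. So for all $E$ the difference is $\lesssim\min(1,E/\kappa)$, and by (4.2) the deletion costs $O(\kappa^{-1/2})$.

After the deletion, the uncontracted fields enter exactly as the constant $x$ does in (3.5). The two orders of the product have opposite values $\pm\Delta$ with $\Delta\ge\mu$. Thus $\zeta=1$ and

$$h(\Delta,\mu)-h(-\Delta,\mu)=-\tau\cot(\tau\Delta/2),$$

which is $-2G$ on the intermediate state. Write $\mathcal C=\mathcal C^<+\mathcal C^>$, where $\mathcal C^>$ comes from intermediate states with some momentum above $\kappa$. We have shown that

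$$\tfrac12[2Y^-+Z,T]=-\int{:}\mathcal C^>(\phi){:}+O(m^{1/2}\kappa^{-1}).$$

It remains to compare $\int{:}(\mathcal V+\mathcal C^<)(\phi){:}$ with $B_\kappa$. The monomials with a momentum above $\kappa$ are $O(\kappa^{-1/2})$ by (4.2). In the other monomials, and in $\mathcal C^<$, momentum is conserved exactly, and (2.10) bounds the difference by $O(a\kappa)$. Lemma 3 completes the proof. ∎

### (iv) Proof of Theorem 1

Let $K=K_\kappa$ and $K'=K_m$ with $\kappa\le m\le2\kappa$. Here $Y^-=Y_\kappa$ and $[H_0,T]=Z_{\rm res}-Z$. Put $\mathcal D_\pm=1\pm T+T^2/2$. Multiplying out, with $Y=O(\kappa^{1/2})$ and $T=O(\kappa^{-1/2})$, gives

$$K'\mathcal D_+-\mathcal D_+K=\mathcal E+O(\kappa^{-1/2}),\qquad K\mathcal D_--\mathcal D_-K'=-\mathcal E+O(\kappa^{-1/2}).$$

Apply Duhamel's formula with Lemmas 1 and 4, and use $\mathcal D_\pm-1=O(\kappa^{-1/2})$. For a sufficiently large fixed integer $s$,

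$$\|(e^{-itK'}-e^{-itK})(K^\sharp+i)^{-s}\|\lesssim(1+|t|)\kappa^{-1/2},\qquad K^\sharp=K\text{ or }K'.\tag{4.10}$$

The function $f_t(\lambda)=e^{-it\lambda}(\lambda+i)^{-s}$ is a superposition of the $e^{-i(t-y)\lambda}$, $y>0$, with weight proportional to $y^{s-1}e^{-y}$. So (4.10) also holds for $f_t(K')-f_t(K)$. For $g_t=f_0f_t$ write

$$g_t(K')-g_t(K)=f_0(K')\big(f_t(K')-f_t(K)\big)+\big(f_0(K')-f_0(K)\big)f_t(K).$$

Both terms are $\lesssim(1+|t|)\kappa^{-1/2}$, the first by taking adjoints. Summing over successive doublings of the cutoff shows that $g_t(K_\kappa)$ converges in norm at this rate. The $g_t$ span a dense subspace of $C_0(\mathbb R)$. Hence $\Phi(f)=\lim f(K_\kappa)$ is a $*$-homomorphism from $C_0(\mathbb R)$ to the compact operators.

We check that $\Phi$ is nondegenerate. An occupation number basis vector $\xi$ has $\langle\xi,A\xi\rangle\lesssim1$. Its projection onto $A\le\kappa^{1/(8s)}$ therefore tends to $\xi$. This projection equals $g_0(K_\kappa)\eta_\kappa$ with $\|\eta_\kappa\|\lesssim\kappa^{1/4}$, so $\Phi(g_0)\eta_\kappa\to\xi$.

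It follows that $\Phi(f)=f(H)$ for a self-adjoint $H$ with compact resolvent, and

$$\|g_t(K_\kappa)-g_t(H)\|\lesssim(1+|t|)\kappa^{-1/2}.\tag{4.11}$$

By Fourier transformation, $\|f(K_\kappa)-f(H)\|\lesssim\kappa^{-1/2}$ for each $f\in C_c^\infty$. Lemma 2 and Duhamel's formula then give $e^{-itH_\kappa}\to e^{-itH}$ strongly, and so $H\ge0$.

We turn to the supercharges. Write $Q_\kappa$ for either of them. Its free part commutes with $\mathcal N$ and has square at most $2H_0$, and its interaction part is $O(1)$. Thus $Q_\kappa=O_*(1)$. The difference $Q_m-Q_\kappa$ has kernels of norm $\lesssim1$, and each of its monomials has a leg above $\kappa$. It is therefore an $O_*(\kappa^{-1/2})$ operator plus the adjoint of one.

For $f,g\in C_c^\infty$, these bounds and Lemma 1 show that $g(K_\kappa)Q_\kappa f(K_\kappa)$ changes by $\lesssim\kappa^{-1/2}$ between $\kappa$ and $m$. It therefore converges in norm.

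Let $g=1$ near the support of $f$. Let $\eta$ be a normalized eigenvector of $K_\kappa$ with eigenvalue $\lambda$ in that support; the number of such eigenvalues is bounded in $\kappa$. By (3.3), $[K_\kappa,Q_\kappa]=[Q_\kappa,H_\kappa-K_\kappa]$. Use Lemma 2, and let the free part of $Q_\kappa$ act on $\xi$ when it stands on the left. This gives

$$|\langle\xi,(K_\kappa-\lambda)Q_\kappa\eta\rangle|\lesssim\kappa^{-1/2}\|A^{1/2}\xi\|.$$

Since $(1-g(K_\kappa))A^{1/2}(K_\kappa-\lambda)^{-1}$ has norm $\lesssim1$, we conclude that $(1-g(K_\kappa))Q_\kappa f(K_\kappa)\to0$.

Given an eigenvector $\psi$ of $H$, choose $f=1$ at its eigenvalue, with no other eigenvalue in the support of $g$. Put $\psi_\kappa=f(K_\kappa)\psi$. Then $\psi_\kappa\to\psi$ and $H_\kappa\psi_\kappa\to H\psi$, while $Q_\kappa\psi_\kappa$ converges to a vector in the same eigenspace. All these operators commute with $\mathcal P$, so (3.3) passes to the limit.

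Finally, $\|\xi\|_r^2\le\|\xi\|\,\|\xi\|_{2r}$ gives $\|\psi_m-\psi_\kappa\|_r\lesssim\kappa^{-1/4}$. Thus $\psi_\kappa$ converges in every norm $\|\cdot\|_r$, and the identity $\{Q_{1,\kappa},\int\tilde\theta\}=\int{:}\nabla W(\phi_\kappa){:}$ also passes to the limit. ∎

### (v) Proof of Theorem 2

Take $\kappa=\lfloor a^{-3/5}\rfloor$. Let $\psi\in\mathcal F_\kappa$ be a finite combination of eigenvectors of $K_\kappa$, and put $\psi'=e^{-i\tau K_\kappa}\psi$. We measure errors in units of $\|A^s\psi\|$, using Lemma 1 and enlarging $s$ if necessary. Our aim is an error $a^{11/10}$ in one step.

On $\mathcal F_\kappa$ we have $H_0\le C\kappa\mathcal N$, so $(H_0^a)^2=O_*(\kappa^{3/2})$ there. By (2.10), $H_0^a-H_0=O(a^2\kappa^3)$ on $\mathcal F_\kappa$, and $Y^--Y_\kappa=O(a\kappa^{3/2})$. Note that $a\kappa^{3/2}\le a^{1/10}$. Expanding $U_0$ and $e^{-i\tau K_\kappa}$ to first order therefore gives

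$$U_0\psi=(1+z)\psi'+\text{error},\qquad z=i\tau(Y^-+B_\kappa),\tag{4.12}$$

where the error is $\lesssim a^{11/10}$ in any fixed norm $\|\cdot\|_r$.

Put $T_0=U_0^{-1}TU_0$, $\mathcal D=1+T_0+T_0^2/2$ and $y=-i\tau V$. Conjugation multiplies each monomial of $T$ by $e^{i\tau\Delta}$, so (4.7) gives

$$T-T_0=i\tau(Z-Z_{\rm res}).\tag{4.13}$$

The sizes of the operators are $y=O(a^{1/2})$, $z=O(a^{7/10})$ and $T,T_0=O(a^{3/10})$. The spectral theorem gives $\|(e^y-1-y-y^2/2)\xi\|\le\|y^3\xi\|/6$. Hence, up to an error $\lesssim a^{11/10}$,

$$U\mathcal D\psi=(1+y+\tfrac12y^2)(1+T+\tfrac12T^2)(1+z)\psi'.$$

Every term of degree at least three in this product contains $y$ or $z$, and is $O(a^{11/10})$. So are $yz$, $zy$ and $z^2$. With $S=y+T+z$, the product is therefore

$$1+S+\tfrac12S^2+\tfrac12[y-z,T]+O(a^{11/10}).$$

By (4.13), $S=T_0-i\tau(Z_{\rm res}+B-B_\kappa)$. The bracket is $O(1)$ by Lemma 3, so $S^2=T_0^2+O(a^{13/10})$. Likewise

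$$[y-z,T]=-i\tau[2Y^-+Z,T]+O(a^{13/10}).$$

The product thus equals $\mathcal D-i\tau\mathcal E+O(a^{11/10})$. Lemma 4 gives $\mathcal E=O_*(a^{1/10})$, and we arrive at

$$\|U\mathcal D\psi-\mathcal De^{-i\tau K_\kappa}\psi\|\lesssim\tau a^{1/10}\|A^s\psi\|.\tag{4.14}$$

Now $U$ is unitary, and $e^{-i\tau K_\kappa}$ preserves both $\mathcal F_\kappa$ and $\|A^s\psi\|$. Summing (4.14) over $N$ steps and using $\mathcal D-1=O(a^{3/10})$ gives

$$\|(U^N-e^{-iN\tau K_\kappa})g_0(K_\kappa)\|\lesssim(1+N\tau)a^{1/10}.$$

This holds on all of $\mathcal F$, since $K_\kappa\ge\kappa/4-\Lambda$ on the complement of $\mathcal F_\kappa$. Applying (4.11) at $t=0$ and at $t=N\tau$ proves (3.8) with $p=2s$. ∎

## V Vacuum Decay above the Critical Time Step

We now prove Theorem 3. Put $t=N\tau$, which is comparable to $a^\delta$.

### (i) The resonance

For $n\ge4$ we have $\nu_n<\sin(\pi/(n-1))$. For $\nu$ just above $\nu_n$ there is thus $c>0$ with $(n-1)\max\Omega\le2\pi-2c$. A monomial of $Y$ with $\tau|\Delta|>2\pi-c$ must then have $n$ legs, all created or all annihilated. Each leg has $\Omega\ge c$, and hence momentum of order $1/a$.

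In this region $\sum_i\Omega_0(\vartheta_i)$ is smooth on the hyperplanes $\sum_i\vartheta_i\in2\pi\mathbb Z$. By strict concavity its only critical points have all $\vartheta_i$ equal. For $\nu$ just above $\nu_n$, the value $2\pi$ is attained and is regular, and its level set surrounds each global maximum. The lattice of the $\vartheta_i$ has spacing $a$ and dimension $n-1$. So for $\eta\ge1$ the number of these momentum configurations satisfies

$$\#\big\{\,\big||\Delta|-2\pi/\tau\big|\le\eta\,\big\}\le C\eta\,a^{2-n}.\tag{5.1}$$

When $1\ll\eta\ll1/a$, a matching lower bound holds in any fixed neighborhood of a point of the level set.

For a block $\mathcal I$ of consecutive steps, of duration $|\mathcal I|\le t$, put

$$S_{\mathcal I}=-i\tau\sum_{I\in\mathcal I}V(I),\qquad V(I)=U_0^{-I}VU_0^I.$$

The sum multiplies each kernel by a factor at most $C\min(|\mathcal I|,1/\rho)$, where $\rho$ is the distance from $\Delta$ to $(2\pi/\tau)\mathbb Z$. We claim that

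$$S_{\mathcal I}=O(|\mathcal I|^{1/2}).\tag{5.2}$$

The operator $B$ contributes $O(|\mathcal I|)$. So do the monomials of $Y$ with $|\Delta|\le\mu/2$, by the first part of Lemma 3, which does not use (2.11). If $|\Delta|>\mu/2$ and $\tau|\Delta|\le2\pi-c$, then $\rho\ge c'\mu$. The squared kernel norm of these terms is $\lesssim\sum_p\min(|\mathcal I|,1/\omega(p))^2\lesssim|\mathcal I|$. In the remaining monomials the squared leg factors are at most $Ca^{n-2}$, and summing (5.1) over dyadic $\eta\ge1/|\mathcal I|$ gives the same bound.

### (ii) Short times

Let $U_{\mathcal I}$ be the time ordered product of the $e^{-i\tau V(I)}$, and put $R_{\mathcal I}=U_{\mathcal I}-1-S_{\mathcal I}$. We bound $R_{\mathcal I}$ by bisection, as in Davie's treatment of rough differential equations [21]. If $\mathcal I$ consists of $\mathcal I'$ followed by $\mathcal I''$, then

$$R_{\mathcal I}=R_{\mathcal I''}+U_{\mathcal I''}R_{\mathcal I'}+(U_{\mathcal I''}-1)S_{\mathcal I'}.\tag{5.3}$$

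For a single step, $\|R_{\mathcal I}\xi\|\le\tau^2\|V(I)^2\xi\|/2\lesssim\tau\|\xi\|_r$ for some $r$.

Suppose that for some $b\ge1$ and some $r$ all blocks satisfy

$$\|(U_{\mathcal I}-1)\xi\|\lesssim b|\mathcal I|^{1/2}\|\xi\|_r.$$

Repeated bisection has logarithmically many levels, so (5.2) and (5.3) give

$$\|R_{\mathcal I}\xi\|\lesssim b|\mathcal I|\,\|\xi\|_{r'}.\tag{5.4}$$

The hypothesis then holds with $1+t^{1/2}b$ in place of $b$, and with a larger $r$. It holds initially with $b=a^{-1/2}$, because $V=O(a^{-1/2})$. After $\lceil1/\delta\rceil$ rounds we reach $b\lesssim1$. For $\mathcal I=\{1,\dots,N\}$ this means

$$\|(U_0^{-N}U^N-1-S_{\mathcal I})\xi\|\lesssim t\|\xi\|_r\tag{5.5}$$

with a fixed $r$.

### (iii) Particle production

Take $\kappa=\lfloor a^{-3/5}\rfloor$ and the vector $\psi_\kappa$ of section IV(iv). It lies in $\mathcal F_\kappa$, and satisfies $\|\psi_\kappa\|_r\lesssim1$ and $\|\psi-\psi_\kappa\|\lesssim a^{3/10}$.

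Let $\mathsf P$ project onto states with exactly $n$ particles of phase $\Omega\ge c$. It commutes with $U_0$ and annihilates $\psi_\kappa$. The only part of $Y$ that contributes to $\mathsf PS_{\mathcal I}\psi_\kappa$ creates $n$ such particles. Their modes are empty in $\psi_\kappa$, so the norm of this contribution is $\|\psi_\kappa\|$ times its norm on the vacuum.

After antisymmetrization in the fermions $p_1,p_2$, the kernel of this part of $Y$ is a nonzero constant times

$$\nabla^nW\ \sin\big(\chi(p_1)-\chi(p_2)\big)\prod_{\rm bosons}w^{-1/2}.$$

As $a\to0$ we have $\cot2\chi\to\cot(\vartheta/2)/\sqrt{1-\nu^2}$, which is strictly monotone in $\vartheta$. The level set contains a point with $\vartheta_1\ne\vartheta_2$, and near that point the squared kernel is at least $c'a^{n-2}$.

At least $c'a^{2-n}/t$ configurations near that point have $|\Delta-2\pi/\tau|\le1/t$. For each of them $|\tau\sum_Ie^{iI\tau\Delta}|\ge t/2$. The squared norm of the contribution is therefore at least $c''t$.

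The term $B$ and the remainder in (5.5) both contribute $\lesssim t$, which is negligible beside $t^{1/2}$. Hence $\|\mathsf PU^N\psi_\kappa\|$ is at least a constant times $t^{1/2}$. On the other hand $\|\mathsf Pe^{-itH}\psi\|=\|\mathsf P\psi\|\lesssim a^{3/10}$. Since $\delta/2<3/10$, this proves (3.9). ∎

## VI Conclusions

We have extended the free supersymmetric automaton of [1] to nonlinear rules, and replaced its formal continuum limit by a theorem about real time evolution. A nearest neighbor unitary rule, with counterterms of at most second order in the couplings, converges to the Wess–Zumino model at any coupling strength. Supersymmetry is recovered at a power rate. For superpotentials of degree four or more, stability of the free rule does not guarantee this. The time step must also be small enough to exclude the creation of $n$ particles from the vacuum, and (2.11) is the exact point at which power law convergence first fails.

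The results concern a circle of fixed size, and we do not claim that the exponent $1/10$ is optimal. At finite cell size we have shown only approximate conservation of the supercharges. The heterotic models discussed in [1] are not covered.

## References

[1] M. McGuigan, arXiv:quant-ph/0307176.

[2] N. Margolus, Physica D 10 (1984) 81.

[3] O. Bergman and C. B. Thorn, Phys. Rev. D 52 (1995) 5980.

[4] P. Arrighi, V. Nesme and M. Forets, J. Phys. A 47 (2014) 465302.

[5] C. Destri and H. J. de Vega, Nucl. Phys. B 290 (1987) 363.

[6] P. Arrighi, C. Bény and T. Farrelly, Quantum Inf. Process. 19 (2020) 88.

[7] D. Bakircioglu and P. Arrighi, arXiv:2609.30285.

[8] T. Farrelly and J. Streich, arXiv:2002.02643.

[9] M. Carena, H. Lamm, Y.-Y. Li and W. Liu, arXiv:2107.01166.

[10] C. Gupta and A. J. Short, arXiv:2412.03466.

[11] C. W. J. Beenakker, arXiv:2609.01029.

[12] M. Golterman and D. Petcher, Nucl. Phys. B 319 (1989) 307.

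[13] D. Kadoh and H. Suzuki, arXiv:1011.0788.

[14] A. Jaffe, A. Lesniewski and J. Weitsman, Commun. Math. Phys. 114 (1988) 147 and Ann. Phys. 183 (1988) 337; A. Jaffe and A. Lesniewski, Commun. Math. Phys. 114 (1988) 553.

[15] J. Glimm, Commun. Math. Phys. 5 (1967) 343.

[16] J. R. Schrieffer and P. A. Wolff, Phys. Rev. 149 (1966) 491.

[17] L. Rosen, Commun. Pure Appl. Math. 24 (1971) 417.

[18] M. Thakurathi, A. A. Patel, D. Sen and A. Dutta, Phys. Rev. B 88 (2013) 155133.

[19] J. Maldacena and L. Maoz, JHEP 12 (2002) 046.

[20] J. Glimm and A. Jaffe, "Quantum field theory models", in *Statistical Mechanics and Quantum Field Theory* (Les Houches 1970), Gordon and Breach, 1971.

[21] A. M. Davie, "Differential equations driven by rough paths: an approach via discrete approximation", Appl. Math. Res. Express (2008).
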